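\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\BBB}{{\mathcal B}}
\newcommand{\LLL}{{\mathcal L}}
\newcommand{\MMM}{{\mathcal M}}
\newcommand{\NNN}{{\mathcal N}}
\newcommand{\TTT}{{\mathcal T}}
\newcommand{\Ku}{\operatorname{Ku}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lra}{\longrightarrow}

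\title[Rational sextics and septics on a cubic threefold]
{The Abel--Jacobi map for rational sextics\\ and septics on a cubic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For curves of degree at most 5 on a smooth cubic threefold, the Abel--Jacobi map is known to be the maximal rationally connected fibration. It is proved that this range is sharp on every smooth cubic: the generic Abel--Jacobi fiber of the family of rational sextics dominates a fourfold which is not uniruled. For a generic cubic, the maximal rationally connected quotient of this family has dimension 9, and the fibers over it are birational to Fano threefolds of degree 6. In degree 7 the property holds again, on every smooth cubic: the generic Abel--Jacobi fiber of the family of rational septics is birational to a smooth Fano variety of dimension 9.
\end{abstract}

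\maketitle

\section*{Introduction}

Let $X\subset\PP^4$ be a smooth complex cubic threefold and $J^2(X)$ its intermediate Jacobian. The Abel--Jacobi map of lines on $X$ was described by Clemens and Griffiths \cite{CG}. That of elliptic normal quintics factors through a moduli space of instantons of charge 2, by Markushevich--Tikhomirov \cite{MT}. The main theorem of Iliev--Markushevich \cite{IM} says that this moduli space is birational to $J^2(X)$, so that the generic Abel--Jacobi fiber is a single $\PP^5$. The same paper shows that for rational quartics the generic fiber, on a generic $X$, is birational to a Fano threefold of degree 14. Druel \cite{D} identified the compactified moduli space with a blowup of $J^2(X)$.

Harris, Roth and Starr \cite{HRS} proved that for all curves of degree at most 5, the Abel--Jacobi map is the maximal rationally connected (MRC) fibration. They asked whether this is so in every degree, above all for the family $H_{e,0}$ of smooth rational curves of degree $e$. They also showed that for $e\geq4$ the Abel--Jacobi map $\Phi_{e,0}:H_{e,0}\to J^2(X)$ is dominant with irreducible generic fiber. For an intersection of two quadrics in $\PP^5$ the corresponding question has a positive answer, due to Castravet \cite{Ca}.

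We answer the question for rational curves in the next two degrees, on every smooth cubic. {\em The generic fiber of $\Phi_{6,0}$ is not rationally connected}, because $H_{6,0}$ dominates a 9-dimensional variety which is not uniruled (Theorem \ref{sextics}). Thus 6 is exactly the first degree in which the picture of \cite{IM}, \cite{HRS} fails. On the other hand, {\em the generic fiber of $\Phi_{7,0}$ is birational to a smooth Fano variety} (Theorem \ref{septics}), so the set of good degrees is not an interval. For generic $X$ we also determine the fibers of the MRC fibration of $H_{6,0}$. They are birational to intersections of a quadric and a cubic in $\PP^5$ (Theorem \ref{mrc}), which take the place of the threefolds of degree 14 in \cite{IM}. We expect that 7 is the last degree in which $\Phi_{e,0}$ is the MRC fibration, but we have not proved this, and the paper makes no claim for $e\geq 8$.

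The first ingredient is a substitute for Serre's construction. To a rational curve of degree $e$ we attach a vector bundle of rank $e$ in the Kuznetsov component of $X$, and we prove its Bridgeland stability (Sect.~2). Li, Lin, Pertusi and Zhao \cite{LLPZ} showed that the moduli spaces of such objects, for primitive classes, have Fano Abel--Jacobi fibers. They also proposed to apply this to Hilbert schemes of curves, subject to the stability of the projections of twisted ideal sheaves. We follow this idea, using a line bundle on the curve in place of its ideal sheaf. A septic is then recovered from the skew-symmetric forms on its bundle (Sect.~3).

The second ingredient is self-duality, which Kuznetsov \cite{K2} had observed for the objects attached to instantons. The bundle of a sextic is symplectic. We compactify the moduli space of such bundles and construct a top-degree form on it, with values in a line bundle which has degree zero on rational curves through a generic point (Sect.~4). Holomorphic forms of another origin were used to the same end by de Jong and Starr \cite{dJS}, for rational curves on cubic fourfolds.

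Degree 6 was previously considered by Voisin, whose Theorem 2.1 in \cite{V} asserts that the Abel--Jacobi map of {\em elliptic} sextics on a generic cubic has rationally connected generic fiber. These curves give instantons of charge 3, and hence self-dual objects, which suggests a conflict between that statement and Proposition \ref{nonuniruled} below. We do not study elliptic curves here and do not use that statement.

\section{Stable objects in the Kuznetsov component}

We collect the known results that will be used. Put $V=H^0(\OOO_X(1))$, and let $\Ku\subset D^b(X)$ consist of the objects $E$ with $H^*(E)=H^*(E(-1))=0$. There is a semiorthogonal decomposition
\begin{equation}\label{sod}
D^b(X)=\langle\OOO_X(-1),\Ku,\OOO_X\rangle ,
\end{equation}
and the Serre functor $\mathsf S$ of $\Ku$ satisfies $\mathsf S^3=[5]$, see \cite{K1}. For a line $l\subset X$, the ideal sheaf $\III_l$ and the rank 2 bundle
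$$E_l=\ker\big(H^0(\III_l(1))\otimes\OOO_X\lra\III_l(1)\big)$$
belong to $\Ku$, and $\mathsf S(\III_l)=E_l[2]$. The classes $\alpha=[E_l]$, $\beta=[\III_l]$ form a basis of the numerical Grothendieck group, and
\begin{equation}\label{euler}
\chi(a\alpha+b\beta,\;a'\alpha+b'\beta)=-aa'-bb'-ba' ;
\end{equation}
see \cite[Sect.~4]{FP}.

\begin{theorem}\label{known}
There is a numerical Bridgeland stability condition $\sigma$ on $\Ku$ with the following properties.

(i) It is Serre invariant, that is, $\mathsf S$ preserves its $\widetilde{GL}{}_2^+(\mathbb R)$-orbit. Every Serre invariant numerical stability condition lies in this orbit. The objects $\III_l$, $E_l$ are stable.

(ii) In a family of objects of $\Ku$, stability is an open condition, and so is the condition that all Harder--Narasimhan phases lie in a given closed interval. The stack of semistable objects of class $v$ and given phase is of finite type with affine diagonal, and has a proper good moduli space $M(v)$.

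(iii) If $v$ is primitive, $M(v)$ is a smooth irreducible projective variety of dimension $1-\chi(v,v)$. If this dimension exceeds $5$, then the map $\Psi:M(v)\to J^2(X)$ defined by $c_2$ is surjective, and its generic fiber is a smooth connected Fano variety.
\end{theorem}

See \cite{BLMS}, \cite{PY}, \cite{FP} for (i), \cite[Sect.~20, 21]{BLM} and \cite{AHH} for (ii), and \cite{LLPZ} for (iii).

Since $\mathsf S^3=[5]$, we can choose $\sigma$ in its orbit so that $\mathsf S$ adds $5/3$ to all phases and $E_l$ has phase $0$. Then $\III_l$ has phase $1/3$. For semistable $E,E'$ of phases $\varphi,\varphi'$, Serre duality gives
\begin{equation}\label{vanish}
\Ext^n(E,E')=0\quad\mbox{if}\quad \varphi'+n>\varphi+5/3 .
\end{equation}

The duality $D=R\mathcal Hom(\,\cdot\,,\OOO_X(-1))$ preserves $\Ku$ and exchanges the outer terms of (\ref{sod}). It transforms $\sigma$ into a Serre invariant stability condition, and $DE_l\simeq E_l$. By (i), it preserves the semistable objects of phase $0$.

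\begin{theorem}[Coskun--Starr \cite{CS}]
For $e\geq2$, the space of stable maps of genus $0$ and degree $e$ to $X$ has two irreducible components, both of dimension $2e$. One is the closure of $H_{e,0}$, and the other consists of covers of lines.
\end{theorem}

Thus $H_{e,0}$ is irreducible. A tree of free rational curves is smoothable, so if its image is not a line, it is a limit of curves from $H_{e,0}$.

\section{Rational curves and vector bundles on a cubic threefold}

Let $\pr$ be the projection to the middle term of (\ref{sod}). It commutes with $D$ and is defined in families. For a sheaf $L$ we put $A(L)=\pr(L)[-1]$.

In this section $e=6$ or $7$, and $C$ is a generic curve from $H_{e,0}$, parametrized by $f:\PP^1\to C$. Let $L,L'$ be the line bundles on $C$ of degrees $e-4$ and $2$. Then $L\otimes L'=\omega_C\otimes\OOO_X(1)$, so $DL=L'[-2]$. Put
$$W=H^0(L),\qquad U=H^0(L')^\vee,\qquad A=A_C=A(L).$$
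The kernel $K$ of $W\otimes\OOO_X\to L$ is acyclic, and $R\Hom(K,\OOO_X(-1))=U^\vee[-1]$. Hence $A$ is the universal extension of $K$ by $\OOO_X(-1)$, and there is an exact sequence
\begin{equation}\label{res}
0\lra U\otimes\OOO_X(-1)\stackrel{i}{\lra}A\stackrel{j}{\lra}W\otimes\OOO_X\lra L\lra0 .
\end{equation}
The same applies to $L'$. So $DA=A(L')$ is a sheaf, $A$ is a vector bundle of rank $e$, and $D$ transforms the resolution (\ref{res}) into the analogous resolution of $L'$. If a morphism between two such resolutions induces the map $s$ on the resolved sheaves, its middle component is $A(s)$.

\begin{proposition}\label{stable}
The bundle $A_C$ is $\sigma$-stable of class $v_e=3\alpha+(e-6)\beta$. The differential of the rational map
$$\phi_e:H_{e,0}\dashrightarrow M(v_e),\qquad C\mapsto A_C,$$
has rank at least $9$ if $e=6$, and rank $14$ if $e=7$. Up to a translation, $\Phi_{e,0}=\Psi\circ\phi_e$.
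\end{proposition}

The proof needs three lemmas.

\begin{lemma}\label{quadrics}
If $e=7$, then $C$ lies on no quadric. If $e=6$, and $p\in C$, $y\in\PP^4$ are generic points, then the union of $C$ and the line $\overline{py}$ lies on no quadric. In both cases $C$ spans $\PP^4$, satisfies $H^1(\III_{C,\PP^4}(2))=0$, and meets no line in a scheme of length $\geq4$.
\end{lemma}

\begin{proof}
Take generic points $p_1,p_2,p_3$ of a generic hyperplane section $X\cap H$. Let $l\subset X$ be a line through $p_1$, and $\Gamma\subset X$ a conic through $p_2,p_3$. The line $l$ is generic with respect to $\Gamma$, so it misses the plane of $\Gamma$, and $l\cup\Gamma$ spans $\PP^4$. As $H$ is a generic hyperplane through the three points, it contains neither $l$ nor $\Gamma$.

Smooth rational quartics on the cubic surface $X\cap H$ move in linear systems of dimension 3. Choose one of them, $C_4$, through $p_1,p_2$, independently of $p_3$. The unique quadric of $H$ containing $C_4$ misses $p_3$. So a quadric through $C_4\cup\Gamma\cup l$ contains $H$, and its other component is a hyperplane containing $\Gamma\cup l$. This is impossible.

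The three curves pass through generic points of $X$, so they are free. Smoothing their union gives the assertion for $e=7$. Smoothing $C_4\cup\Gamma$, and moving $l$ in $\PP^4$ so that it still meets the curve, gives it for $e=6$.

It follows that $C$ lies on at most $14-2e$ independent quadrics. So $C$ spans $\PP^4$, and $\Sym^2V\to H^0(\OOO_C(2))$ is onto. Then quadrics separate every subscheme of length 4 of $C$, and such a subscheme cannot lie on a line.
\end{proof}

Let $P_a$ be the space of binary forms of degree $a$. Denote by $T_{a,b}$ the space of those $\lambda\in V\otimes P_a\otimes P_b$ for which the linear form $\lambda(s,t)$ vanishes at $f(s)$ and at $f(t)$, for all $s,t\in\PP^1$. Let $T^-\subset T_{3,3}$ be the skew-symmetric part.

\begin{lemma}\label{skew}
If $e=7$, then $T^-=0$ and $T_{3,2}=0$. If $e=6$, then $\dim T_{2,2}\leq3$.
\end{lemma}

\begin{proof}
An element $\Lambda\in T^-$ is a linear map $V^\vee\to\wedge^2P_3$ such that $\Lambda(f(t))\in\wedge^2P_3(-t)$ for all $t$. Here $P_3(-t)$ is the space of forms vanishing at $t$. All bivectors in $\wedge^2P_3(-t)$ are decomposable, so the Pfaffian of $\Lambda$ is a quadratic form vanishing on $C$.

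Suppose that $\Lambda\ne0$ has zero Pfaffian. Its image is a linear space of decomposable bivectors, so it lies in $u\wedge P_3$ for some $u\neq 0$, or in $\wedge^2P$ for some 3-dimensional $P\subset P_3$. In the first case $\Lambda(f(t))=0$ whenever $u(t)\neq0$, which is absurd since $C$ spans $\PP^4$. So
$$\Lambda=\lambda_1\,q_2\wedge q_3+\lambda_2\,q_3\wedge q_1+\lambda_3\,q_1\wedge q_2,\qquad \lambda_k\in V,$$
where $(q_k)$ is a basis of $P$. The condition $\Lambda(y)\in\wedge^2P_3(-t)$ means that the vectors $(\lambda_k(y))$ and $(q_k(t))$ are proportional. Taking $y=f(t)$, we see that the $\lambda_k$ define a line $l_\Lambda$, and that the projection of $C$ from $l_\Lambda$ is given by the net $P$. So $l_\Lambda\cap C$ has length $e-3+b$, where $b$ is the number of base points of $P$. By Lemma \ref{quadrics}, this forces $e=6$ and $b=0$.

Let $e=7$. All the Pfaffians vanish, so $T^-=0$. For $\lambda\in T_{3,2}$ and $u\in P_1$, the form $u(t)\lambda(s,t)-u(s)\lambda(t,s)$ lies in $T^-$, hence is zero. Choosing $u$ with $u(s)=0$, we get $\lambda=0$.

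Let $e=6$ and suppose that $\dim T^-\geq4$. For generic $t$ and $y$, some $\Lambda\neq0$ satisfies the three linear conditions $\Lambda(y)\in\wedge^2P_3(-t)$. Its Pfaffian vanishes on $C$ and on the line joining $f(t)$ to $y$, so it is zero. Hence $l_\Lambda$ is a trisecant of $C$, and $y$ lies in a plane determined by $l_\Lambda$ and $t$. But the trisecants depend on at most one parameter, so for fixed $t$ these planes do not fill $\PP^4$. Thus $\dim T^-\leq3$.

Multiplication by the equation of the diagonal of $\PP^1\times\PP^1$ embeds the symmetric part of $T_{2,2}$ into $T^-$. A nonzero skew-symmetric $\lambda\in T_{2,2}$ would give $\Lambda=u(s)u(t)\lambda(s,t)$, for $0\neq u\in P_1$, with $P=uP_2$. Then $b=1$, which was excluded.
\end{proof}

\begin{lemma}\label{tangent}
The Kodaira--Spencer map $H^0(N_{C/X})\to\Ext^1(A,A)$ has rank at least $2e-1+\dim\End A-\dim T_{e-4,2}$.
\end{lemma}

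\begin{proof}
We have $H^0(N_{C/X})=\Ext^1(L,L)$. Let $\Pi$ be the space of pairs of maps $i':U\otimes\OOO_X(-1)\to A$, $j':A\to W\otimes\OOO_X$ such that $j'i+ji'=0$. Such a pair is a first order deformation of the resolution (\ref{res}), whence a linear map $\partial:\Pi\to\Ext^1(L,L)$. Since (\ref{res}) is defined in families, $\partial(\Pi)$ contains the kernel of the Kodaira--Spencer map.

Put $\lambda(i',j')=ji'=-j'i\in V\otimes H^0(L)\otimes H^0(L')$. By the first expression, $\lambda(s,t)$ vanishes at $f(s)$. By the second and the dual of (\ref{res}), it vanishes at $f(t)$. So $\lambda$ maps $\Pi$ to $T_{e-4,2}$. If $\lambda(i',j')=0$, then $i'=ia$ and, dually, $j'=bj$ for some $a\in\End U$, $b\in\End W$. Such a deformation is trivial, so $\partial$ factors through $\lambda(\Pi)$.

For $\theta\in\End A$, the pair $(\theta i,-j\theta)$ lies in $\ker\partial$. Its image $j\theta i$ under $\lambda$ vanishes only if $\theta$ extends to an endomorphism of the resolution, and then $\theta$ is a scalar. Therefore $\dim\partial(\Pi)\leq\dim T_{e-4,2}-\dim\End A+1$.
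\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
For a line $m$ we have $A(\OOO_m)=\III_m$. Let $\Gamma$ be a smooth conic with residual line $l$. Choose coordinates in which their plane is $x_1=x_2=0$ and $l$ is $x_1=x_2=x_3=0$. The third projection $E_l\subset\OOO_X^3\to\OOO_X$ has kernel $\OOO_X(-1)$ and image $\III_\Gamma$. So $A(\OOO_\Gamma)=E_l$.

Degenerate $C$ to a chain of three free conics with residual lines $l_1,l_2,l_3$. If $e=7$, continue the chain by a free line $m$ different from the $l_k$. Degenerate $L$ to the line bundle $L_0$ of degree $0$ on the first component and of degree $1$ on the others. It is an iterated extension of the structure sheaves of the components. Hence $A(L_0)$ is an iterated extension of the $E_{l_k}$ and, if $e=7$, of $\III_m$.

All the groups $\Ext^n$, $n\geq2$, between these factors vanish, by (\ref{vanish}) and because $\Ext^2(\III_m,E_{l_k})=\Hom(E_{l_k},E_m)^\vee=0$. By semicontinuity and Theorem \ref{known}, $A$ has class $v_e$, its phases lie in $[0,1/3]$, and $\Ext^n(A,A)=0$ for $n\geq2$. So $\dim\Ext^1(A,A)-\dim\End A$ equals $9$ for $e=6$ and $13$ for $e=7$. By Lemmas \ref{skew} and \ref{tangent}, the image of the Kodaira--Spencer map has codimension at most $7-e$.

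Suppose that $A$ is not stable. We choose a triangle $A_1\to A\to A_2$ as follows. If $e=6$, then $A$ is semistable, and we take $A_1,A_2$ semistable of phase $0$, with classes $\alpha,2\alpha$ in some order. If $e=7$, then $A$ is not semistable because $v_7$ is primitive. We take for $A_1$ its first Harder--Narasimhan factor. Then $[A_1]=a\alpha+b\beta$ and $[A_2]=a'\alpha+b'\beta$, with $a,b'\geq0$ and $b,a'\geq1$. In both cases (\ref{euler}) and (\ref{vanish}) give
$$\dim\Ext^1(A_1,A_2)\geq8-e,\qquad \Ext^2(A_2,A)=\Ext^2(A_1,A_1)=0 .$$
The vanishings show that $\Ext^1(A,A)\to\Ext^1(A_1,A_2)$ is onto. As $C$ is generic, the triangle deforms with $C$, after a generically finite base change. So the image of the Kodaira--Spencer map lies in the kernel of this surjection and has codimension at least $8-e$, a contradiction.

Thus $A$ is stable, and Lemma \ref{tangent} gives the ranks. Finally, by (\ref{res}), the class $c_2(A_C)-[C]$ in the Chow group does not depend on $C$.
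\end{proof}

\section{Fibers of $\Phi_{7,0}$}

\begin{theorem}\label{septics}
Let $X$ be any smooth cubic threefold. Then $\phi_7$ is a birational map from $H_{7,0}$ to $M(3\alpha+\beta)$. The generic fiber of $\Phi_{7,0}$ is birational to a smooth Fano variety of dimension $9$. In particular, $\Phi_{7,0}$ is the MRC fibration of $H_{7,0}$.
\end{theorem}

We have to recover a generic septic $C$ from the rank 7 bundle $A=A_C$.

\begin{lemma}\label{recover}
A point of $X$ lies on $C$ if and only if some nonzero skew-symmetric map $\omega:DA\to A$ has rank less than $6$ at this point.
\end{lemma}

\begin{proof}
Let $\omega$ be skew-symmetric. The element $j\omega j^t$ of $V\otimes\wedge^2W$ lies in $T^-$, so it is zero. Hence $\omega j^t$ factors through $i$ and, by transposition, $j\omega$ factors through $i^t$. Thus $\omega$ extends to a morphism from the resolution of $L'$ to that of $L$, and $\omega=A(s)$ for some $s\in\Hom(L',L)=P_1$.

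Now take any $s\neq0$, and let $p\in C$ be its zero. The cone of $A(s)$ is $A(\OOO_p)$, which fits into a triangle $A(\OOO_p)\to\III_p\to\OOO_X(-1)[2]$. So the cokernel of $A(s)$ is $\III_p$, and $A(s)$ has rank $4$ at $p$ and rank $6$ elsewhere. It remains to see that $A(s)$ is skew-symmetric.

Its transpose is induced by $Ds$, which is again a map $L'\to L$ vanishing at $p$. So $A(s)$ is symmetric or skew-symmetric. Assume that it is symmetric. Splitting off a nondegenerate part of rank 4 near $p$, we get a symmetric $3\times3$ matrix $(z_{ab})$ which is a minimal presentation of the maximal ideal of $p$. Thus $\sum_ax_az_{ab}=0$ for suitable local coordinates $x_1,x_2,x_3$. Let $\sum_cz_{abc}x_c$ be the linear part of $z_{ab}$. The tensor $z_{abc}$ is symmetric in $a,b$ and skew-symmetric in $a,c$, so it vanishes. Then the columns of $(z_{ab})$ cannot generate the Koszul relations among the $x_a$, a contradiction.
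\end{proof}

\begin{proof}[Proof of Theorem \ref{septics}]
By Lemma \ref{recover}, $\phi_7$ is generically injective. Its source and target are irreducible of dimension 14, so it is birational. The rest follows from Proposition \ref{stable} and Theorem \ref{known}, (iii), since Fano manifolds are rationally connected and $J^2(X)$ contains no rational curves.
\end{proof}

\section{Symplectic objects and fibers of $\Phi_{6,0}$}

\begin{theorem}\label{sextics}
Let $X$ be any smooth cubic threefold. Then the image of $\phi_6$ has dimension $9$ and is not uniruled. The generic fiber of $\Phi_{6,0}$ dominates a fourfold which is not uniruled. In particular, $\Phi_{6,0}$ is not the MRC fibration of $H_{6,0}$.
\end{theorem}

For a sextic we have $L\simeq L'$, so $A_C\simeq DA_C$. This leads to the following moduli problem.

\begin{definition}
A {\em symplectic object} is a semistable object $A\in\Ku$ of phase $0$, together with a skew-symmetric pairing $\omega:A\otimes A\to\OOO_X(-1)$ which induces an isomorphism $A\to DA$. Tensor operations are derived. We denote by $\NNN$ the stack of symplectic objects of class $3\alpha$, and by $\MMM$ the stack of all semistable objects of this class and of phase $0$.
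\end{definition}

\begin{lemma}\label{proper}
The stack $\NNN$ has a proper good moduli space $N$.
\end{lemma}

\begin{proof}
The diagonal of $\MMM$ is affine, and skew-symmetry is a closed condition. So $\NNN\to\MMM$ is affine of finite type. By \cite[Lemma 4.14, Theorem 4.16]{Al}, $\NNN$ has a good moduli space $N$, affine and of finite type over $M(3\alpha)$. It remains to extend a symplectic object $(\AAA_K,\omega)$, given over the fraction field $K$ of a discrete valuation ring $R$. We may enlarge $R$, and so assume that $\AAA_K$ extends to a family $\AAA$ of semistable objects over $R$.

Let $\pi$ be a uniformizer and $\Sigma=\Spec R[s,t]/(st-\pi)$. Glue the pullback of $\AAA$ on $\{s\neq0\}$ to the pullback of $D\AAA$ on $\{t\neq0\}$ by means of $\omega$. A stack with affine diagonal and a separated good moduli space is S-complete \cite[Theorem A]{AHH}. This means that a family glued in this way extends over the origin, to a family $\BBB$ of semistable objects on $\Sigma$.

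Let $\tau$ be the involution exchanging $s$ and $t$. Over $K$, the form $\omega$ pairs $\BBB$ with $\tau^*\BBB$. On each of the two charts this is, up to sign, the natural pairing of $\AAA$ with $D\AAA$. So it gives an isomorphism $\BBB\to D\tau^*\BBB$ away from the origin. The latter extends to $\Sigma$, because $\Sigma$ is normal and the diagonal of $\MMM$ is affine. Its restriction to $\{s=t\}=\Spec R[\sqrt\pi]$ is the required extension.
\end{proof}

We will also use that $\NNN\to N$ is universally closed, and that it satisfies the existence part of the valuative criterion after finite field extensions \cite[Appendix A]{AHH}. A stable object has at most one symplectic form up to a scalar. So $N\to M(3\alpha)$ is injective over the stable locus, and two lifts to $\NNN$ of a map from a variety to this locus of $N$ are \'etale locally isomorphic.

Let $\AAA$ be a family of symplectic objects over $T$, and $p:X\times T\to T$ the projection. Put
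$$\TTT=Rp_*\big((\Sym^2\AAA)(1)\big),\qquad\LLL=\det\TTT .$$
The complex $\TTT$ is a direct summand of $Rp_*R\mathcal Hom(\AAA,\AAA)$. By (\ref{vanish}), it is locally a complex $\TTT^0\to\TTT^1$ of two vector bundles, and $\LLL=\det\TTT^0\otimes(\det\TTT^1)^{-1}$. The next computation shows what is special about the class $3\alpha$.

\begin{lemma}\label{grr}
For a family $\AAA$ of symplectic objects of class $k\alpha$ over a smooth projective curve $B$, the rank of $\TTT$ is $-k(k+3)/2$. If $k=3$ and the map $B\to J^2(X)$ defined by $c_2$ is constant, then $\deg\LLL=0$.
\end{lemma}

\begin{proof}
Let $h$ be the hyperplane class and $\eta$ the class of a point of $B$. By self-duality, $\ch(\AAA)e^{h/2}=2k+c+d$ with $c\in H^4$ and $d\in H^8$. Since $\ch(E_l)=2-h-\frac16h^2+\dots$, we have
$$c=-\tfrac{5k}{12}h^2+\gamma+u\,h\eta,\qquad \gamma\in H^3(X)\otimes H^1(B),\quad u\in\mathbb Q .$$
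So $\int c\,h^2=3u$ and $\int c^2=-\frac52ku+\int\gamma^2$. The Todd class of $X$ is $1+h+\frac23h^2+\frac13h^3$, and in its product with $e^{-h/2}$ the coefficient of $h^2$ is $\frac7{24}$. As $Rp_*\AAA=0$, the Grothendieck--Riemann--Roch formula gives $\int d=-\frac78u$. Further,
\begin{align*}
\ch\big((\Sym^2\AAA)(1)\big)&=\tfrac12\big((2k+c+d)^2+2k+4c+16d\big)\\
&=k(2k+1)+(2k+2)c+(2k+8)d+\tfrac12c^2 .
\end{align*}
Hence $\TTT$ has rank $k(2k+1)-\frac52k(k+1)=-k(k+3)/2$, and
\begin{align*}
\deg\LLL&=2(2k+2)u-\tfrac78(2k+8)u-\tfrac54ku+\tfrac12\textstyle\int\gamma^2\\
&=(k-3)u+\tfrac12\textstyle\int\gamma^2 .
\end{align*}
Up to sign, $\gamma$ is the map induced by $B\to J^2(X)$ on $H_1$. So it vanishes if this map is constant.
\end{proof}

\begin{lemma}\label{descent}
The line bundle $\LLL$ on $\NNN$ is the pullback of a line bundle on $N$, which we also denote by $\LLL$.
\end{lemma}

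\begin{proof}
By \cite[Theorem 10.3]{Al}, it suffices to show that every automorphism $g$ of a symplectic object $A$ of class $3\alpha$ acts trivially on the fiber of $\LLL$. Characters are trivial on unipotent elements, so we may assume $g$ semisimple. Let $A=\bigoplus A_\lambda$ be the decomposition by eigenvalues. Each $A_\lambda$ has class $k_\lambda\alpha$, and $k_\lambda=k_{1/\lambda}$ because $A_{1/\lambda}\simeq DA_\lambda$.

Now $\Sym^2A$ is the sum of the $\Sym^2A_\lambda$ and of the $A_\lambda\otimes A_\mu$ over unordered pairs $\lambda\ne\mu$. The Euler characteristics of their twists depend only on the numbers $k_\lambda$. The inversion of eigenvalues permutes these summands, and two summands exchanged by it contribute inverse factors to the determinant of $g$. The fixed summands are $\Sym^2A_{\pm1}$, the $A_\lambda\otimes A_{1/\lambda}$, and $A_1\otimes A_{-1}$. Only the last one has a nontrivial action of $g$, and it contributes $(-1)^{k_1k_{-1}}$ by (\ref{euler}). As $k_1+k_{-1}\equiv3\pmod2$, this sign is $+1$.
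\end{proof}

\begin{proposition}\label{nonuniruled}
Let $N_0\subset N$ be an irreducible closed subspace of dimension $9$ whose generic point is a stable vector bundle. Then $N_0$ is not uniruled.
\end{proposition}

\begin{proof}
Let $T$ be any smooth variety with a morphism to $\NNN$. Write $\TTT$ locally as $\delta:\TTT^0\to\TTT^1$. By Lemma \ref{grr}, the ranks are $r$ and $r+9$ for some $r$. The Kodaira--Spencer map, followed by the projection to the summand $\TTT$, sends a vector field $v$ on $T$ to a section of $\operatorname{coker}\delta$. Lift it to a section $\tilde v$ of $\TTT^1$. If $(\epsilon_a)$ is a frame of $\TTT^0$, the product
$$\delta \epsilon_1\wedge\dots\wedge\delta \epsilon_r\wedge\tilde v_1\wedge\dots\wedge\tilde v_9\in\det\TTT^1$$
does not depend on the lifts. It defines a morphism $\kappa_T:\LLL\to\Omega^9_T$, regular on all of $T$, independent of the local presentation of $\TTT$, and compatible with pullback.

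Let $Y\to N_0$ be a birational morphism from a smooth projective variety. For a stable symplectic bundle $A$, the identity lies in the summand $(\wedge^2A)(1)$ of $\mathcal End\,A$. So $H^0((\Sym^2A)(1))=0$, and the space $H^1((\Sym^2A)(1))$ of symplectic deformations has dimension 9. Hence a dense open subset $Y^0\subset Y$ has \'etale local lifts to $\NNN$ whose Kodaira--Spencer maps are isomorphisms onto this space. The corresponding maps $\kappa_T$ glue to a nowhere vanishing section $\kappa$ of $\omega_Y\otimes\LLL^{-1}$ over $Y^0$.

We claim that $\kappa$ has no pole along any prime divisor $E\subset Y$. By universal closedness, the closure of the preimage of $Y^0$ in $\NNN\times_NY$ maps onto $Y$. Resolving a suitable component of an atlas of this closure, we get a smooth variety $T$ with compatible morphisms to $\NNN$ and to $Y$. The second one is dominant, and some divisor $E'\subset T$ dominates $E$. The pullback of $\kappa$ is $\kappa_T$, which is regular. Near a generic point of $E'$, in suitable analytic coordinates, $E=\{y_1=0\}$ and the map is
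$$(y_1,y_2,\dots,y_9)=(t_1^m,t_2,\dots,t_9).$$
So a pole of order $n\geq1$ along $E$ would give a pole of order $m(n-1)+1$ along $E'$. This proves the claim.

Let now $g:\PP^1\to Y$ be a rational curve meeting $Y^0$. By the valuative criterion, the induced map $B\to N$ lifts to $\NNN$ for some finite cover $B\to\PP^1$. The generic member of the resulting family is stable, so it is determined by its image in $\PP^1$. Hence $B\to J^2(X)$ factors through $\PP^1$ and is constant. By Lemma \ref{grr}, $\deg g^*\LLL=0$, and the section $\kappa$ shows that $\deg g^*\omega_Y\geq0$. A uniruled $Y$ would contain a free rational curve meeting $Y^0$, and on such a curve this degree is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sextics}]
For generic $C$, the bundle $A=A_C$ is stable and isomorphic to $DA$. The isomorphism is unique up to a scalar, so it is symmetric or skew-symmetric, and it deforms with $C$. Suppose that it is symmetric. Then $H^0((\wedge^2A)(1))=0$, and the differential of $\phi_6$ takes values in $H^1((\wedge^2A)(1))$. The rank computation of Lemma \ref{grr} uses only $\ch(A)$, so
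$$\chi\big((\wedge^2A)(1)\big)=\chi(A,A)-\chi\big((\Sym^2A)(1)\big)=-9+9=0 .$$
As $\Ext^n(A,A)=0$ for $n\geq2$, we get $H^1((\wedge^2A)(1))=0$, contrary to Proposition \ref{stable}.

So $A$ is symplectic, and $\phi_6$ factors through $N$. Its differential has rank at least 9 and takes values in $H^1((\Sym^2A)(1))\simeq\CC^9$. Hence the closure $N_0$ of the image has dimension 9, and Proposition \ref{nonuniruled} applies. By \cite{HRS}, $\Phi_{6,0}=\Psi\circ\phi_6$ is dominant with irreducible generic fiber. This fiber dominates the generic fiber of $\Psi:N_0\dashrightarrow J^2(X)$. The latter is a fourfold, and it is not uniruled because $N_0$ is not.
\end{proof}

\section{Rational sextics and Fano threefolds of degree 6}

By Theorem \ref{sextics}, the MRC quotient of $H_{6,0}$ has dimension at least 9. We show that this bound is attained.

\begin{theorem}\label{mrc}
Let $X$ be a generic cubic threefold. Then the MRC quotient of $H_{6,0}$ has dimension $9$. The generic fiber of the MRC fibration is birational to a complete intersection of a quadric and a cubic in $\PP^5$ with at most ordinary double points.
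\end{theorem}

We first find a normal form for a cubic containing a sextic.

\begin{lemma}\label{normal}
Let $C$ be a generic rational sextic on a generic cubic $X=\{F=0\}$. Then $F=\det G_1-\det G_2$ for matrices of linear forms
\begin{equation}\label{matrices}
G_1=\begin{pmatrix}x&y_{11}&y_{22}\\ y_{11}&z_{11}&m\\ y_{22}&m&z_{22}\end{pmatrix},\qquad
G_2=\begin{pmatrix}x&y_{12}&y_{21}\\ y_{12}&z_{12}&m\\ y_{21}&m&z_{21}\end{pmatrix},
\end{equation}
and $C$ is the projection of the curve in $\PP^1\times\PP^4$ given by
\begin{equation}\label{curve}
t_2y_{1b}=t_1y_{2b},\qquad t_2^2z_{1b}=t_1^2z_{2b}\qquad(b=1,2).
\end{equation}
Conversely, generic matrices (\ref{matrices}) give a generic pair $(C,F)$.
\end{lemma}

\begin{proof}
If a rational sextic satisfies $H^1(\III_{C,\PP^4}(2))=0$, then it is 3-regular and lies on exactly 16 independent cubics. So the pairs $(C,F)$ with this property form an irreducible variety. By Lemma \ref{quadrics}, we may take for $C$ a generic rational sextic in $\PP^4$, and for $F$ a generic cubic through it.

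The kernel of $V\otimes\OOO_{\PP^1}\to\OOO_{\PP^1}(6)$ is then $\OOO(-1)^2\oplus\OOO(-2)^2$. So the graph of $C$ is cut out by two generic forms of bidegree $(1,1)$ and two of bidegree $(2,1)$. The first two have the shape (\ref{curve}), with independent $y_{ab}$. Complete the $y_{ab}$ to a basis of $V$ by a form $w$. The coefficients of $w$ in the other two equations span a pencil of binary quadrics, which we may assume to be $\langle t_1^2,t_2^2\rangle$. Their terms in $t_1t_2$ can now be removed by adding multiples of the first two equations. This gives (\ref{curve}), and at least one of $z_{11},z_{12}$ involves $w$.

For $x,m\in V$ and binary quadratic forms $R_1,R_2$, the cubic
\begin{equation}\label{cubics}
x\det(z_{ab})+2m\det(y_{ab})+\sum_{b=1}^2\big(z_{2b}R_b(y_{11},y_{12})-z_{1b}R_b(y_{21},y_{22})\big)
\end{equation}
contains $C$. There are 16 parameters. Suppose that (\ref{cubics}) is zero. Substitute $y_{ab}=t_ag_b$, put $\rho_b=t_1^2z_{2b}-t_2^2z_{1b}$, and multiply by $t_1^2$. In the ring $\CC[t_1,t_2,g_1,g_2,w]$ we obtain
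$$\rho_1\big(t_1^2R_1(g)-xz_{12}\big)+\rho_2\big(t_1^2R_2(g)+xz_{11}\big)=0 .$$
Give $t_a,g_b,w$ the bidegrees $(1,0),(-1,1),(0,1)$. The $\rho_b$ are coprime of bidegree $(2,1)$, and the brackets have bidegree $(0,2)$. There are no nonzero forms of bidegree $(-2,1)$, so both brackets vanish. The terms involving $w$ give $x=0$, whence $R_1=R_2=0$ and $m=0$.

Thus every cubic through $C$ has the form (\ref{cubics}). Column operations on $(y_{ab})$ and on $(z_{ab})$ do not change $C$, and they bring a generic pair $(R_1,R_2)$ to $(g_2^2,-g_1^2)$. For this pair, (\ref{cubics}) is the expansion of $\det G_1-\det G_2$. The converse follows because the space of matrices (\ref{matrices}) is irreducible.
\end{proof}

We will move $C$ by changing bases in $G_1$ and $G_2$. Let $e_0,e_1,e_2$ be the standard basis of $\CC^3$. Consider pairs $(\eta_1,\eta_2)$ of elements of $\Sym^2\CC^3$, viewed as symmetric matrices, and put $o=(e_0^2,e_0^2)$. Let $\xi_a$ be the image of $\eta_a$ in $\Sym^2(\CC^3/e_0)$. Since $\det(\eta_a+ce_0^2)=\det\eta_a+c\det\xi_a$, the equations
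$$\det\xi_1=\det\xi_2,\qquad\det\eta_1=\det\eta_2$$
define a complete intersection $Z$ of type $(2,3)$ in the projective space $\PP^{10}$ of pairs modulo $o$.

\begin{lemma}\label{nodes}
The section of $Z$ by a generic $\PP^5$ has at most ordinary double points. It is irreducible and rationally connected.
\end{lemma}

\begin{proof}
We work in the space $\CC^{12}$ of pairs. If $\xi_1,\xi_2\neq0$, we may assume that each $\xi_a$ has a nonzero diagonal entry $c_a$. Completing the square, we find local coordinates on the $a$-th factor, among them $c_a$, $\delta_a=\det\xi_a$, $s_a$, $b_a$, in which $\det\eta_a=s_a\delta_a-b_a^2/c_a$. The equations become
$$\delta_1=\delta_2,\qquad(s_1-s_2)\delta_1=b_1^2/c_1-b_2^2/c_2 .$$
So here $Z$ is smooth, or locally the product of a 3-dimensional ordinary double point with a smooth variety.

If $\xi_1=0$, $\eta_1\notin\CC e_0^2$ and $\xi_2\neq0$, the differentials of the two equations are independent. The same holds with the indices exchanged. The remaining points of $Z$ form a set of dimension at most 4 in $\PP^{10}$, which a generic $\PP^5$ avoids. Bertini's theorem gives the first assertion. The section is thus a normal connected Fano threefold with terminal singularities, and such varieties are rationally connected \cite{Z}.
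\end{proof}

\begin{proof}[Proof of Theorem \ref{mrc}]
Let $G=(G_1,G_2)$ be a generic pair of symmetric $3\times3$ matrices of linear forms with the same upper left entry $x$. Put $F=\det G_1-\det G_2$ and $X=\{F=0\}$. Regard the $G_a$ as linear maps $\Sym^2\CC^3\to V$. The equation $G_1(\eta_1)=G_2(\eta_2)$ defines a generic $\PP^5\subset\PP^{10}$. Denote by $Z_G$ its intersection with $Z$.

A point of $Z_G$ with $\det\xi_1\neq0$ has a representative, unique up to sign, for which $\det\eta_a=0$ and $\det\xi_a=-1/4$. Then $\eta_a=u_av_a$ with $\det(e_0,u_a,v_a)=1$. In the bases $(e_0,u_a,v_a)$ the matrices $G_a$ take the form (\ref{matrices}), and their determinants do not change. So (\ref{curve}) defines a curve on $X$.

This curve does not depend on the choices. Indeed, replacing $(u_a,v_a)$ by $(c_au_a,c_a^{-1}v_a)$ multiplies the parameter $t_1/t_2$ by $c_1c_2$. Replacing both pairs by $(v_a,-u_a)$ changes it into $-t_2/t_1$.

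The variety of all pairs $G$ with such bases is the product of the space of matrices (\ref{matrices}) and a connected group. By Lemma \ref{normal}, we therefore get a rational map $Z_G\dashrightarrow H_{6,0}$, and a generic sextic on a generic cubic is the image of a generic point of a generic $Z_G$.

This map is generically injective. The curve determines its two equations of bidegree $(1,1)$ up to linear combinations, hence the quadric $\det(y_{ab})$ up to a scalar. The map $(w_1,w_2)\mapsto G_1(e_0w_1)+G_2(e_0w_2)$ identifies $(\CC^3/e_0)^{\oplus 2}$ with $V/x$. Under this identification, $\det(y_{ab})\equiv\xi_1-\xi_2$ modulo $x$. By the same identification, $(\xi_1,\xi_2)$ determines a solution of $G_1(\eta_1)=G_2(\eta_2)$ modulo $o$.

By Lemma \ref{nodes}, $H_{6,0}$ is thus covered by rationally connected threefolds birational to the $Z_G$, and the generic one lies in a fiber of the MRC fibration. On the other hand, Theorem \ref{sextics} implies that $\phi_6$ factors through the MRC fibration. So its generic fiber has dimension at most $12-9=3$, and is one of these threefolds.
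\end{proof}

\begin{thebibliography}{BLMS+}

\bibitem[Al]{Al} J. Alper, {\it Good moduli spaces for Artin stacks}, Ann. Inst. Fourier {\bf 63}, 2349--2402 (2013).

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner, J. Heinloth, {\it Existence of moduli spaces for algebraic stacks}, Invent. Math. {\bf 234}, 949--1038 (2023).

\bibitem[BLM+]{BLM} A. Bayer, M. Lahoz, E. Macr\`\i, H. Nuer, A. Perry, P. Stellari, {\it Stability conditions in families}, Publ. Math. IH\'ES {\bf 133}, 157--325 (2021).

\bibitem[BLMS]{BLMS} A. Bayer, M. Lahoz, E. Macr\`\i, P. Stellari, {\it Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 56}, 517--570 (2023).

\bibitem[Ca]{Ca} A.-M. Castravet, {\it Rational families of vector bundles on curves}, Internat. J. Math. {\bf 15}, 13--45 (2004).

\bibitem[CG]{CG} H. Clemens, P. Griffiths, {\it The intermediate Jacobian of the cubic threefold}, Ann. of Math. {\bf 95}, 281--356 (1972).

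\bibitem[CS]{CS} I. Coskun, J. Starr, {\it Rational curves on smooth cubic hypersurfaces}, Int. Math. Res. Not., no. 24, 4626--4641 (2009).

\bibitem[dJS]{dJS} A. J. de Jong, J. Starr, {\it Cubic fourfolds and spaces of rational curves}, Illinois J. Math. {\bf 48}, 415--450 (2004).

\bibitem[D]{D} S. Druel, {\it Espace des modules des faisceaux de rang $2$ semi-stables de classes de Chern $c_1=0$, $c_2=2$ et $c_3=0$ sur la cubique de $\PP^4$}, Int. Math. Res. Not., no. 19, 985--1004 (2000).

\bibitem[FP]{FP} S. Feyzbakhsh, L. Pertusi, {\it Serre-invariant stability conditions and Ulrich bundles on cubic threefolds}, \'Epijournal G\'eom. Alg\'ebrique {\bf 7}, Art. 1 (2023).

\bibitem[HRS]{HRS} J. Harris, M. Roth, J. Starr, {\it Abel--Jacobi maps associated to smooth cubic threefolds}, e-print math.AG/0202080.

\bibitem[IM]{IM} A. Iliev, D. Markushevich, {\it The Abel--Jacobi map for a cubic threefold and periods of Fano threefolds of degree $14$}, Doc. Math. {\bf 5}, 23--47 (2000).

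\bibitem[K1]{K1} A. Kuznetsov, {\it Derived category of a cubic threefold and the variety $V_{14}$}, Proc. Steklov Inst. Math. {\bf 246}, 171--194 (2004).

\bibitem[K2]{K2} A. Kuznetsov, {\it Instanton bundles on Fano threefolds}, Cent. Eur. J. Math. {\bf 10}, 1198--1231 (2012).

\bibitem[LLPZ]{LLPZ} C. Li, Y. Lin, L. Pertusi, X. Zhao, {\it Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, e-print arXiv:2406.09124.

\bibitem[MT]{MT} D. Markushevich, A. S. Tikhomirov, {\it The Abel--Jacobi map of a moduli component of vector bundles on the cubic threefold}, J. Algebraic Geom. {\bf 10}, 37--62 (2001).

\bibitem[PY]{PY} L. Pertusi, S. Yang, {\it Some remarks on Fano threefolds of index two and stability conditions}, Int. Math. Res. Not. (2022).

\bibitem[V]{V} C. Voisin, {\it Abel--Jacobi map, integral Hodge classes and decomposition of the diagonal}, J. Algebraic Geom. {\bf 22}, 141--174 (2013).

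\bibitem[Z]{Z} Q. Zhang, {\it Rational connectedness of log $\mathbb Q$-Fano varieties}, J. Reine Angew. Math. {\bf 590}, 131--142 (2006).

\end{thebibliography}
\end{document}
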